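# The law of the consensus: analytic densities for interacting urns and stochastic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting Pólya urns synchronize on a random value $Z$. Its law was known to have no atoms, but was not known in general to have a density. We prove that on every strongly connected network $Z$ has a strictly positive, real-analytic density. This density is an explicit Beta density times a positive continuous function on $[0,1]$. For doubly stochastic interactions it is never itself a Beta density. Existence, positivity and analyticity follow from a general theorem on stochastic approximation with an attracting manifold of equilibria, in which the noise may be purely discrete. That theorem also applies to graph-based urns, randomly reinforced urns and vertex-reinforced random walk.

## 1. Introduction

Let $W$ be an irreducible stochastic $N\times N$ matrix. A *network of reinforced processes* is the Markov chain in $[0,1]^N$ given by
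$$X_{n+1}=(1-r_n)X_n+r_nY_{n+1}.\tag{1}$$
Given the past, the coordinates $Y_{n+1}(i)$ are independent Bernoulli variables with means $(WX_n)_i$.

*Interacting Pólya urns* are the case $r_n=1/(m+n+1)$, $X_0=a/m$: urn $i$ starts with $m$ balls, of which $a_i\in\{1,\dots,m-1\}$ are red. The *mean-field* model of [DLM, CDM] has $W=(1-\alpha)I+\frac{\alpha}{N}\mathbf 1\mathbf 1^T$ with $0<\alpha\le1$.

These systems synchronize: $X_n\to Z\mathbf 1$ almost surely. Their central limit theorems give Gaussian mixtures with variance proportional to $Z(1-Z)$, so both the limit and the fluctuations depend on the law of $Z$.

### Earlier results

- Crimaldi, Dai Pra and Minelli [CDM] proved that $Z$ has no atoms in $(0,1)$ in the mean-field model. Aletti, Crimaldi and Ghiglietti extended this to networks [ACG1] and gave criteria for atoms at $0$ and $1$ [ACG2].
- For $\alpha=1$ the system reduces to one urn with multiple drawings. There $Z$ is absolutely continuous, by Chen and Kuba [CK], following Chen and Wei [CW]; see also [KS]. These proofs use a recursion for a one-dimensional lattice chain.
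- For single urns that embed in a branching process, densities can be obtained from the embedding or from distributional fixed-point equations [CMP, J, Le]. Those methods rely on an independence structure that (1) lacks.
- The law of the limit has been asked about in several related models. Aletti, May and Secchi [AMS, §5] asked about absolute continuity for randomly reinforced urns. Lima [Li, Question 1] asked for the law in graph-based urns. Macault [M, §5] reported simulations suggesting a Beta law in a variant of (1).

To my knowledge, absolute continuity was open even for two mean-field urns with $0<\alpha<1$.

### Results for networks

We assume:

**(A1)** $r_n>0$, $\ t_n:=\sum_{k\ge n}r_k^2<\infty$, and $r_n=O(t_n)$.

This covers $r_n\asymp n^{-\gamma}$ for all $\gamma\in(1/2,1]$.

**Theorem A.** *Consider (1) with deterministic $X_0\notin\{\mathbf 0,\mathbf 1\}$ and with $r_n<1$ satisfying (A1).*

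*(a) The restriction of the law of $Z$ to $(0,1)$ has a strictly positive real-analytic density $f$.*

*(b) For interacting Pólya urns put $A_0=\sum_{i,j}W_{ij}a_j$ and $A_1=Nm-A_0$. Then $Z$ has no mass at $0$ or $1$, and*
$$f(z)=z^{A_0-1}(1-z)^{A_1-1}q(z),$$
*where $q$ is continuous and strictly positive on the closed interval $[0,1]$.*

*(c) If moreover $N\ge2$ and $W$ is doubly stochastic, then $Z$ has no Beta distribution.*

The interaction is essential for analyticity. For $\alpha=0$, the average of the limits of two urns started with one ball of each colour has the triangular density.

For $\alpha<1/2$, [CDM] shows that the rescaled deviations from the average converge almost surely, to a limit that is nonzero with positive probability. We obtain a joint density.

**Theorem B.** *For mean-field Pólya urns with $N\ge2$ and $0<\alpha<1/2$, let $Z_n=N^{-1}\sum_iX_n(i)$ and $\widetilde D=\lim n^\alpha(X_n-Z_n\mathbf 1)$. Then $(Z,\widetilde D)$ has a real-analytic density on $(0,1)\times\mathbf 1^\perp$. In particular, the coordinates of $\widetilde D$ are almost surely nonzero and distinct, so the ranking of the urns is eventually constant.*

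### The general theorem

Let $\mathcal O\subset\mathbb R^D$ be open and let $(X_n,Y_n)$ be adapted to a filtration $(\mathcal F_n)$. Suppose that on $\{X_n\in\mathcal O\}$,
$$X_{n+1}=X_n+r_nH(X_n,Y_{n+1}),\qquad P(Y_{n+1}\in dy\mid\mathcal F_n)=p(X_n,y)\,\nu(dy),$$
where $\nu$ is a finite measure. Nothing is assumed outside $\mathcal O$. Put $F(x)=\int H(x,y)p(x,y)\,\nu(dy)$. In addition to (A1), assume:

**(A2) Analytic coefficients.** Near each point of $\mathcal O$, the real functions $H(\cdot,y)$ and $p(\cdot,y)$ extend holomorphically to a common complex neighbourhood, boundedly in $y$. Also $\int p\,d\nu=1$. We do not need $p\ge0$ at points the process never visits.

**(A3) Attracting equilibria.** $F$ vanishes on a connected embedded analytic submanifold $\mathcal M\subset\mathcal O$ of dimension $d\ge1$. At each $x\in\mathcal M$, the Jacobian $F'(x)$ has $D-d$ eigenvalues with negative real part.

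**(A4) Noise along $\mathcal M$.** If $x\in\mathcal M$ and $\ell\neq0$ is a row vector with $\ell F'(x)=0$, then $\int(\ell H(x,y))^2p(x,y)\,\nu(dy)>0$.

Write $X_\infty=\lim X_n$ when the limit exists, and $\mu(S)=P(X_\infty\in S)$ for $S\subset\mathcal M$.

A point is *attainable* if each of its neighbourhoods is visited with positive probability at arbitrarily large times. The process *settles* at $x\in\mathcal M$ if, for every neighbourhood $O$ of $x$, there are a neighbourhood $O'$ of $x$ and $c>0$ with
$$P(X_\infty\in O'\cap\mathcal M,\ X_n\notin O)=O(e^{-c/t_n}).$$

**Theorem C.** *Assume (A1)–(A4).*

*(a) If no point of $\mathcal M$ is attainable, then $\mu=0$. Otherwise $\mu$ has a density with respect to volume on $\mathcal M$, bounded below by a positive constant on every compact set.*

*(b) The density is real-analytic near every point at which the process settles.*

Section 6 applies this to three other models. It also shows that (A1) cannot be replaced by the usual Robbins–Monro conditions, and that settling cannot be dropped from (b).

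### Method

To estimate the Fourier transform at frequency $\xi$, we start at the time when the remaining variance is about $\varepsilon/|\xi|$. Matching time to frequency is an idea used by Fournier and Printems [FP] for diffusions.

The main new step is that, from this time on, the twisted transition operators *contract* polynomials of degree at most $\varepsilon|\xi|$ in a weighted $\ell^1$ norm. We discard the monomials of higher degree after every step. The norm is additive over monomials, so the discarded norms have a bounded sum. On a smaller ball, all these errors together are then $O(2^{-\varepsilon|\xi|})$.

## 2. Local estimates

Write $E_n,P_n$ for conditioning on $\mathcal F_n$. In this section $x=(u,v)\in\mathbb C^d\times\mathbb C^{D-d}$, with the Euclidean norm. The process is $X_n=(U_n,V_n)$, $n\ge n_0$, with $U_n$ real. We allow complex $V_n$ in order to use Jordan coordinates.

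We use a separate variance scale $s_n$, which is needed for Theorem A(b). Fix $K\ge1$, $\eta>0$ and positive sequences $r_n,s_n$. Put $t_n=\sum_{k\ge n}s_k$ and $\mathbb D=\{|x|<1/K\}$. On $\{X_n\in\mathbb D\}$ suppose that
$$X_{n+1}=X_n+h_n(X_n,Y_{n+1}),\qquad P_n(Y_{n+1}\in dy)=p(X_n,y)\nu(dy),$$
where $h_n,p$ are holomorphic in $x\in\mathbb D$ and $\int p\,d\nu=1$. A bar denotes the supremum of the modulus over $x\in\mathbb D$. Assume:

- **(L0)** $s_n/(Kt_n)\le r_n\le Kt_n$, $\ t_{n+1}\ge t_n/2$, and $1/K\le t_{n_0}\le K$.
- **(L1)** $\int\bar p\,d\nu\le K$, $\ \bar h_n\le Kt_n$, and $\int\bar h_n^2\bar p\,d\nu\le Ks_n$.
- **(L2)** $|\int h_np\,d\nu-r_n(0,J(x)v)|\le Ks_n$ on $\mathbb D$. Here $J$ is holomorphic and $|J|\le K$. The diagonal entries $\Lambda_j$ of $J(0)$ satisfy $\operatorname{Re}\Lambda_j\le-4\eta$, and the moduli of its other entries sum to at most $\eta$.
- **(L3)** For $\Sigma_n(x)=\int h_n^u(h_n^u)^Tp\,d\nu$, the matrix $\Sigma_n(0)$ is real and $\Sigma_n(0)\ge s_nI/K$.

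Positive constants $c,C$ depend only on the dimensions and on the constants in the hypotheses.

### 2.1 Concentration

Call a bounded set $\mathcal K$ *regular* if, on $\{X_k\in\mathcal K\}$, the increment $\Delta=X_{k+1}-X_k$ satisfies
$$|\Delta|\le Ct_k,\qquad E_k|\Delta|^2+|E_k\Delta^u|\le Cs_k,$$
$$\operatorname{Re}\langle V_k,E_k\Delta^v\rangle\le-\eta r_k|V_k|^2+Cs_k|V_k|.$$
Small balls around $0$ are regular by (L1) and (L2). Put $\tau_n=\inf\{k\ge n:X_k\notin\mathcal K\}$.

**Lemma 1.** *Assume (L0), let $\mathcal K$ be regular, and let $0<a\le1$.*

*(i) With $P_n$-probability at least $1-Ce^{-ca^2/t_n}$, all finite $k\in[n,\tau_n]$ satisfy*
$$|U_k-U_n|\le a,\qquad |V_k|+\eta\sum_{j=n}^{k-1}r_j(|V_j|-a)_+\le|V_n|+2a .$$

*(ii) On $\{\tau_l=\infty\}$ the process converges almost surely to a point $(U_\infty,0)$. There is $L=L(a)$ such that, whenever $t_l\ge Lt_n$,*
$$P_l(\tau_l=\infty,\ |X_n-X_\infty|>6a)\le Ce^{-ca^2/t_l}.$$

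*Proof.* (i) The function $\phi(v)=(a^2+|v|^2)^{1/2}$ is 1-Lipschitz, has Hessian at most $1/a$, and satisfies $|v|^2/\phi(v)\ge(|v|-a)_+$. Before $\tau_n$ we therefore have
$$E_k\phi(V_{k+1})-\phi(V_k)\le-\eta r_k(|V_k|-a)_++Cs_k/a.$$
The last terms, and the drifts of $U$, sum to at most $Ct_n/a$. We may assume this is at most $a/2$, since otherwise the claimed bound is trivial.

The stopped martingale parts of $U$ and $\phi(V)$ have increments $O(t_n)$ and total conditional variance $O(t_n)$. Freedman's inequality [F] states that a martingale started at $0$, with increments bounded by $b$ and total conditional variance at most $s$, reaches $x$ with probability at most $\exp(-x^2/(2s+2bx))$. Apply it coordinatewise to obtain (i).

(ii) By (L0), $\sum_{j=l}^{n-1}r_j\ge c\log(t_l/t_n)$. Suppose that $\tau_l=\infty$ and that the event in (i) holds from time $l$. Since $\mathcal K$ is bounded, for large $L$ there is a first $j\in[l,n)$ with $|V_j|\le2a$. Apply (i) again at this stopping time. Outside an event of the stated probability, $|V_k|\le4a$ and $|U_k-U_n|\le2a$ for all $k\ge n$. Letting $l\to\infty$ and then $a\to0$ gives convergence, and the bound follows. ∎

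If $t_n\le t_{n_0}/L$, then by (L0) we can choose $l$ with $Lt_n\le t_l\le2Lt_n$. We always use (ii) with this choice, for which the bound is $Ce^{-c_a/t_n}$.

### 2.2 The contraction

For a power series $g=\sum g_\beta x^\beta$ put $\|g\|=\sum|g_\beta|\rho^{|\beta|}$. This norm is submultiplicative. For small $\rho$, Cauchy's estimates give
$$\|g\|\le C\bar g,\qquad\|g-g(0)\|\le C\rho\,\bar g,\tag{2}$$
with $C$ independent of $\rho$.

A *phase of size $\lambda$ at time $k$* is a function $\psi(x,y)$, holomorphic on $\mathbb D$, such that $\psi(X_k,Y_{k+1})$ is real and
$$\bar\psi\le K\lambda\bar h_k,\qquad\sup_{\mathbb D}\Big|\int\psi p\,d\nu\Big|\le K\lambda s_k,\qquad\sigma:=\int\psi(0,y)^2p(0,y)\,\nu(dy)\ge\frac{\lambda^2s_k}K.$$
The main example is $\psi=\xi\cdot h_k^u$ with $\xi\in\mathbb R^d$ and $\lambda=|\xi|$. Define
$$Q_kg(x)=\int e^{i\psi(x,y)}g(x+h_k(x,y))\,p(x,y)\,\nu(dy).$$

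**Lemma 2.** *Let $\rho$ be sufficiently small and put $\varepsilon=\rho^2$. If $1/\varepsilon\le\lambda\le\varepsilon/t_k$, then every polynomial $g$ of degree at most $\varepsilon\lambda$ satisfies*
$$\|Q_kg\|\le(1-c\lambda^2s_k)\|g\|.$$

*Proof.* Constants in this proof do not depend on $\rho$. It suffices to treat $g=x^\beta$ with $|\beta|\le\varepsilon\lambda$. Write $h=h_k$, and note that $\lambda\bar h\le K\varepsilon$. By (2),
$$\|e^{i\psi}-1\|\le C\lambda\bar h,\qquad\|e^{i\psi}-1-i\psi+\tfrac12\psi^2\|\le C\varepsilon\lambda^2\bar h^2.$$
Since $|\beta|\bar h/\rho\le\rho\lambda\bar h$, the binomial formula gives
$$\|h\cdot\nabla x^\beta\|\le C\rho\lambda\bar h\,\rho^{|\beta|},\qquad\|(x+h)^\beta-x^\beta-h\cdot\nabla x^\beta\|\le C(\rho\lambda\bar h)^2\rho^{|\beta|}.$$
Consequently
$$e^{i\psi}(x+h)^\beta=(1+i\psi-\tfrac12\psi^2)x^\beta+h\cdot\nabla x^\beta+R,\qquad\|R\|\le C\rho\lambda^2\bar h^2\rho^{|\beta|}.$$

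Multiply by $p$ and integrate. By (2) and (L1),
$$\Big\|\int\psi p\,d\nu\Big\|\le C\lambda s_k\le C\varepsilon\lambda^2s_k,\qquad\Big\|\int\psi^2p\,d\nu-\sigma\Big\|\le C\rho\lambda^2s_k.$$
The error in (L2) contributes at most $Cs_k|\beta|\rho^{|\beta|-1}$. Hence
$$Q_kx^\beta=(1-\sigma/2)x^\beta+r_k(J(x)v)\cdot\nabla_vx^\beta+R',\qquad\|R'\|\le C\rho\lambda^2s_k\rho^{|\beta|}.$$

Let $b$ be the $v$-part of $\beta$ and put $w=r_k\sum_jb_j\Lambda_j$. The middle term equals $wx^\beta$ plus a series of norm at most
$$(\eta+C\rho)r_k|b|\rho^{|\beta|}\le2\eta r_k|b|\rho^{|\beta|}.$$
By (L0), $s_k\le K^2t_k^2$, so both $\sigma$ and $r_k|b|$ are $O(\varepsilon^2)$. Thus
$$|1-\sigma/2+w|\le1-\sigma/2+\operatorname{Re}w+|w|^2\le1-\sigma/2-3\eta r_k|b|.$$
Altogether $\|Q_kx^\beta\|\le(1-\sigma/2+C\rho\lambda^2s_k)\rho^{|\beta|}$. Choose $\rho$ with $C\rho\le1/(4K)$. ∎

Fix such a $\rho$, small enough that $\mathcal K=\{|x|<\rho/2\}$ is regular and $K\varepsilon^2\le\rho/2$. Until the end of Section 3, $\tau_n$ refers to this set.

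**Lemma 3.** *Let $\lambda\ge1/\varepsilon$. For $n\le k<n'$, let $\psi_k$ be a phase of size $\lambda_k\in[\lambda,\varepsilon/t_k]$ at time $k$. Put $\Theta_k=\sum_{j=n}^{k-1}\psi_j(X_j,Y_{j+1})$. If $\|g\|<\infty$, then on $\{X_n\in\mathcal K\}$,*
$$\big|E_n[e^{i\Theta_{n'}}g(X_{n'});\tau_n>n']\big|\le\|g\|\Big(e^{-c\sum_{k=n}^{n'-1}\lambda_k^2s_k}+2^{-\varepsilon\lambda}+P_n(\tau_n\le n')\Big).$$

*Proof.* Let $\Pi$ delete the monomials of degree greater than $\varepsilon\lambda$. Put $g_{n'}=\Pi g$ and $e_{n'}=g-\Pi g$. Going backwards, define
$$g_k=\Pi Q_kg_{k+1},\qquad e_k=Q_kg_{k+1}-g_k.$$
The series $g_k$ and $e_k$ share no monomials, so Lemma 2 gives
$$\|g_k\|+\|e_k\|=\|Q_kg_{k+1}\|\le(1-c\lambda_k^2s_k)\|g_{k+1}\|.$$
It follows that $\|g_k\|\le\|g\|$ for all $k$, and
$$\|g_n\|\le e^{-c\sum\lambda_k^2s_k}\|g\|,\qquad\sum_{k=n}^{n'}\|e_k\|\le\|g\|.$$
On $\mathcal K$ we have $|e_k|\le2^{-\varepsilon\lambda}\|e_k\|$.

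Set $\Psi_k=e^{i\Theta_k}g_k(X_k)$. On $\{k<\tau_n\}$,
$$E_k\Psi_{k+1}-\Psi_k=e^{i\Theta_k}e_k(X_k).$$
Summing up to $n'\wedge\tau_n$ gives
$$|E_n\Psi_{n'\wedge\tau_n}|\le\|g_n\|+2^{-\varepsilon\lambda}\sum_{k<n'}\|e_k\|.$$
On $\{\tau_n\le n'\}$ we have $|X_{\tau_n}|\le\rho/2+K\varepsilon^2\le\rho$, so $|\Psi_{\tau_n}|\le\|g\|$. On the complement, $\Psi_{n'}=e^{i\Theta_{n'}}(g-e_{n'})(X_{n'})$. The claim follows. ∎

### 2.3 Analyticity

Let $\mathcal E$ be the event that $X_n\to(U_\infty,0)$ with $|U_\infty|\le\rho/2$. In these coordinates, write $\mu=P(\mathcal E,\,U_\infty\in\cdot)$.

**Proposition 4.** *Suppose that for some $\delta\in(0,\rho/2)$ and $c_1,C_1>0$,*
$$P(\mathcal E,\ |U_\infty|<\delta,\ |X_n|\ge\rho/8)\le C_1e^{-c_1/t_n}\qquad(n\ge n_0).\tag{3}$$
*Then $\mu$ has a density on a ball $\{|u|<\delta'\}$. It extends holomorphically to the complex ball of radius $\delta'$ and is bounded there by $C$. The constants $\delta',C$ depend only on the dimensions and on the constants in (L0)–(L3) and (3).*

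*Proof.* For large $|\xi|$, let $n$ be the first index with $t_n|\xi|\le\varepsilon$. By (L0), $t_n|\xi|\ge\varepsilon/2$. On $\{|X_n|<\rho/8\}$, Lemma 1(i) with $a=\rho/16$ gives $P_n(\tau_n<\infty)\le Ce^{-c|\xi|}$.

The event $G_n=\{|X_n|<\rho/8,\ \tau_n=\infty\}$ is almost surely contained in $\mathcal E$. By (3),
$$P(\mathcal E\setminus G_n,\ |U_\infty|<\delta)\le Ce^{-c|\xi|}.$$
Apply Lemma 3 with $\psi_k=\xi\cdot h_k^u$, so that $\Theta_k=\xi\cdot(U_k-U_n)$, and let $n'\to\infty$. For every power series $g$ in $u$ we obtain
$$\Big|\int e^{i\xi\cdot u}g(u)\,\mu(du)\Big|\le Ce^{-c|\xi|}\|g\|+\sup_{u\in\mathbb R^d,\ \delta\le|u|\le\rho/2}|g(u)|.\tag{4}$$
After enlarging $C$, this holds for all $\xi\in\mathbb R^d$.

We now use an elementary version of the FBI inversion formula (see [S]). For $\kappa\in(0,1)$ put
$$\Phi_\lambda(w)=\prod_{j=1}^d\frac{\sin\lambda w_j}{\pi w_j}\,e^{-\kappa\lambda w_j^2},\qquad f_\lambda(z)=\int\Phi_\lambda(u-z)\,\mu(du).$$
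The functions $f_\lambda$ are entire, and $f_0=0$. The Fourier transform of $\Phi_\lambda$ is the indicator of $[-\lambda,\lambda]^d$ convolved with a Gaussian density of covariance $2\kappa\lambda I$. It is bounded by $1$ and tends to $1$ pointwise. Hence $f_\lambda\to\mu$ as distributions when $\lambda\to\infty$.

The $\lambda$-derivative of the $j$th factor of $\Phi_\lambda$ is $\frac1{2\pi}\sum_\pm(1\pm i\kappa w_j)e^{\pm i\lambda w_j-\kappa\lambda w_j^2}$. Therefore, with $\mathbf n$ the outer normal,
$$\partial_\lambda\Phi_\lambda(w)=(2\pi)^{-d}\int_{\partial[-\lambda,\lambda]^d}(1+i\kappa\,\mathbf n\cdot w)\,e^{i\xi\cdot w-\kappa\lambda\,w\cdot w}\,dS(\xi).$$
For complex $|z|\le\delta/4$, apply (4) to
$$g(u)=(1+i\kappa\,\mathbf n\cdot(u-z))\,e^{-\kappa\lambda(u-z)\cdot(u-z)}.$$
Here $\|g\|\le Ce^{C\kappa\lambda}$, and $\operatorname{Re}\,(u-z)\cdot(u-z)\ge\delta^2/2$ for real $u$ with $|u|\ge\delta$. Thus
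$$|\partial_\lambda f_\lambda(z)|\le C\lambda^{d-1}e^{C\lambda|\operatorname{Im}z|}\big(e^{-(c-C\kappa)\lambda}+e^{-\kappa\delta^2\lambda/2}\big).$$
Choose first $\kappa$ and then $\delta'$ small. The right side is then integrable in $\lambda$, uniformly for $|z|<\delta'$. So $f_\lambda$ converges uniformly there to a bounded holomorphic function, which is the required density. ∎

## 3. Proof of Theorem C

### Coordinates, and part (b)

Fix $x_*\in\mathcal M$. Choose analytic coordinates $(u,v)$ centred at $x_*$ in which $\mathcal M=\{v=0\}$. The vector field $F$ becomes $(B(x)v,J(x)v)$, and the eigenvalues of $J(0)$ have negative real part. A complex linear change of $v$ puts $J(0)$ in Jordan form with small off-diagonal entries, as in (L2).

We use the limit map of the flow as a coordinate, as in Katzenberger [K]. On a complex neighbourhood of $0$ we have $\operatorname{Re}\langle v,J(x)v\rangle\le-\eta|v|^2$. From small complex initial points, the flow therefore satisfies
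$$|v(t)|\le e^{-\eta t}|v(0)|,\qquad|\dot u(t)|\le Ce^{-\eta t}|v(0)|.$$
It stays in the neighbourhood and converges uniformly to a point $(\tilde u(x),0)$. The map $\tilde u$ is holomorphic, real at real points and invariant under the flow, and $\tilde u(u,0)=u$. Replace $u$ by $\tilde u$. The vector field now has the form $(0,J(x)v)$, with the same $J(0)$.

In these coordinates the increment is $h_n=r_n\widetilde H+O(r_n^2)$, where $\widetilde H$ is the push-forward of $H$. States outside the chart are assigned a fixed point outside $\overline{\mathbb D}$. Conditions (L0)–(L2) hold with $s_n=r_n^2$, once $n_0$ and $K$ are large.

Differentiating $\tilde u'F=0$ at $x_*$ gives $\tilde u'(x_*)F'(x_*)=0$. So $\Sigma_n(x)/s_n$ converges uniformly to a continuous matrix $\Sigma(x)$, and $\Sigma(0)>0$ by (A4). This gives (L3). Settling at $x_*$ implies (3), and Proposition 4 proves (b).

### Positivity

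**Lemma 5.** *Suppose the process settles at $x_*$, and its analytic density $f$ does not vanish identically near $x_*$. Then $f(x_*)>0$.*

*Proof.* Work in the coordinates above. Let $f_*\neq0$ be the lowest homogeneous part of $f$ at $0$, and let $j$ be its degree. Then $\mu(|u|\le s)\le Cs^{d+j}$ for all $s>0$.

Put $\sigma_n=\sqrt{t_n}$. By settling and a diagonal argument, there are $a_n\to0$ such that $H_n=\{|X_n|<a_n\}$ satisfies
$$P(\mathcal E,\ |U_\infty|\le\sqrt{\sigma_n},\ H_n^c)=o(\sigma_n^{d+j}).$$
Also $P(H_n,\tau_n<\infty)=O(e^{-c/t_n})$. For continuous, compactly supported $\varphi$ it follows that
$$\int\varphi f_*\,du=\lim_n\sigma_n^{-d-j}E[\varphi(U_\infty/\sigma_n);\,H_n,\ \tau_n=\infty].\tag{5}$$

Define $\omega_n=\sigma_n^{-d-j}P(H_n,\,U_n/\sigma_n\in\cdot)$. On $H_n$, Lemma 1 gives conditional probability at least $1/2$ that $\tau_n=\infty$ and $|U_\infty-U_n|\le C\sigma_n$. Hence $\omega_n(|w|\le R)\le C(1+R)^{d+j}$ for all $R$. Pass to a subsequence along which $\omega_n$ converges vaguely to some $\omega$.

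Conditionally on $\mathcal F_n$, and uniformly on $H_n$, consider the stopped process $(U_{k\wedge\tau_n}-U_n)/\sigma_n$. Its jumps and its total drift are $O(\sigma_n)$. Its total conditional covariance tends to $\Sigma(0)$ in probability, because $\sup_{k\ge n}|X_k|\to0$ in probability by Lemma 1(i). Let $\mathcal G$ be the density of $\mathcal N(0,\Sigma(0))$. The martingale central limit theorem gives, uniformly on $H_n$,
$$E_n[\varphi(U_\infty/\sigma_n);\tau_n=\infty]=(\varphi*\mathcal G)(U_n/\sigma_n)+o(1).$$
By Lemma 1(i), the left side is also bounded in modulus by $Ce^{-c|U_n/\sigma_n|^2}$. The growth bound on $\omega_n$ now lets us pass to the limit in (5), and we get $f_*=\mathcal G*\omega$. Since $f_*\ne0$, we have $\omega\neq0$, so $f_*(0)>0$. Thus $j=0$ and $f(0)>0$. ∎

### Part (a)

Fix $x_*\in\mathcal M$. Let $O$ be its real neighbourhood given by $|x|<\rho/2$ in the coordinates above, so that $\mathcal M\cap O$ is a ball. For $l\ge n_0$, let $X^{(l)}$ equal $X$ up to and including time $\tau_l$, and equal a fixed point outside $\overline O$ afterwards.

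This process satisfies (A1)–(A4) on $O$. By Lemma 1(ii) it settles at every point of $\mathcal M\cap O$. By (b), its limit has an analytic density $f^{(l)}$ on that ball. By Lemma 5 and the identity theorem, $f^{(l)}$ is either identically zero or everywhere positive.

Every trajectory converging to a point of $O$ has $\tau_l=\infty$ for large $l$. So the functions $f^{(l)}$ increase to a density of $\mu$ on $\mathcal M\cap O$. Thus, near each point, $\mu$ either vanishes or has a density bounded below by a positive constant. Both alternatives define open sets. As $\mathcal M$ is connected, one of them holds everywhere.

Finally, any point in the support of $\mu$ is attainable. Conversely, if $x_*$ is attainable, Lemma 1 applied at a late visit to $\{|x|<\rho/8\}$ shows that $\mu\ne0$. ∎

## 4. Proof of Theorem A

Let $\pi>0$ be the stationary row vector of $W$, and let $Z_n=\pi X_n$. This is a martingale.

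### Part (a)

Here $H(x,y)=y-x$, $F(x)=(W-I)x$ and $\mathcal M=\{z\mathbf 1:0<z<1\}$. The probabilities $p(x,y)$ are polynomials, and Perron–Frobenius gives (A3). Condition (A4) reads $z(1-z)\sum\pi_i^2>0$.

Use the linear coordinates $u=\pi x$ and $v$, where $v$ consists of scaled Jordan coordinates of $x-(\pi x)\mathbf 1$. The whole cube $[0,1]^N$ is then regular. Lemma 1(ii) gives $X_n\to Z\mathbf 1$ and, for every $\delta>0$,
$$P(|X_n-Z\mathbf 1|>\delta)\le C_\delta e^{-c_\delta/t_n}.$$
So the process settles everywhere. Moreover,
$$E_n[Z_{n+1}(1-Z_{n+1})]=Z_n(1-Z_n)-r_n^2\operatorname{Var}_n(\pi Y_{n+1})\ge(1-r_n^2)Z_n(1-Z_n).\tag{6}$$
Hence $E[Z(1-Z)]>0$, so $\mu\ne0$. Theorem C gives (a).

### Part (b)

From now on, index time by the number $k\ge m$ of balls in each urn. Let $R_k=kX_k$, so $R_m=a$. Put $A(R)=\mathbf 1^TWR$. By the symmetry between the colours, it suffices to study $z\to0$.

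**Step 1: two exponential bounds.** First,
$$P_k(Z\le z)\le\exp(kz/2-kZ_k/4).\tag{7}$$
To see this, put $\lambda=k/2$ and $\lambda_j=\lambda-\lambda^2/j$ for $j\ge k$. Let $\vartheta=\lambda_{j+1}/(j+1)$. The variable $\pi Y_{j+1}$ lies in $[0,1]$ and has conditional mean $Z_j$, so $E_je^{-\vartheta\pi Y_{j+1}}\le e^{-(\vartheta-\vartheta^2)Z_j}$. Thus
$$E_je^{-\lambda_{j+1}Z_{j+1}}\le e^{-(\lambda_{j+1}-\vartheta^2)Z_j}\le e^{-\lambda_jZ_j}.$$
This gives $E_ke^{-kZ/2}\le e^{-kZ_k/4}$, and (7) follows.

Second, for $b>0$ and $m\le k\le n$,
$$E_ke^{-b\pi R_n}\le(C_b\,k/n)^{A(R_k)}.\tag{8}$$
Define row vectors by $\theta_n=b\pi$ and
$$\theta_j=\theta_{j+1}+j^{-1}(\mathbf 1^T-e^{-\theta_{j+1}})W,$$
with the exponential taken coordinatewise. Conditional independence and $1-x\le e^{-x}$ show that $e^{-\theta_jR_j}$ is a supermartingale. Since $\theta_j\ge b\pi$ and $W$ has no zero column, every coordinate of $\theta_j$ is at least $c\log(n/j)$. Substituting this into the recursion gives
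$$\theta_k\ge\sum_{j=k}^{n-1}\frac1j\Big(1-\Big(\frac{j+1}n\Big)^c\Big)\mathbf 1^TW\ge(\log(n/k)-C)\,\mathbf 1^TW,$$
which proves (8).

Combining (7) at time $n=\lceil1/z\rceil$ with (8), we get
$$P_k(Z\le z)\le C(Ckz)^{A(R_k)}\qquad(k\le1/z).\tag{9}$$

**Step 2: the distribution function.** Let $T$ be the first $k$ with $R_k\ne a$. Then
$$P(T>n)=\prod_{k=m}^{n-1}\prod_i\Big(1-\frac{(Wa)_i}k\Big)\sim c_0n^{-A_0}$$
with $c_0>0$, and $P(T=k)\le Ck^{-A_0-1}$. Let $\chi>0$ be the smallest column sum of $W$. Since $A_0+\chi\le A(R_T)\le A_0+N$, summing (9) over the values of $T$ gives
$$P(Z\le z,\ T\le s/z)\le Cs^\chi z^{A_0}\qquad(0<s\le1).\tag{10}$$

Now condition on $T>n$, that is, on $R_n=a$. As $n\to\infty$, the process $(R_{\lfloor ne^t\rfloor})_{t\ge0}$ converges in law to the non-explosive birth chain $\mathcal R_t$ that starts at $a$ and increases coordinate $i$ at rate $(W\mathcal R_t)_i$. Indeed, in a fixed state $R$, that jump has probability $(WR)_i/k+O(k^{-2})$ at step $k$, and simultaneous jumps have probability $O(k^{-2})$. Also, for $k\ge n$,
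$$E[(nZ-nZ_k)^2\mid R_n=a]\le n\,\pi a\sum_{j\ge k}(j+1)^{-2}\le Cn/k.$$
So $nZ$ converges in conditional law to $\Xi$, the finite limit of the nonnegative martingale $e^{-t}\pi\mathcal R_t$. At every continuity point $s>0$ of the law of $\Xi$,
$$z^{-A_0}P(Z\le z,\ T>s/z)\longrightarrow c_0s^{-A_0}P(\Xi\le s).$$

With (10), this shows that the upper and lower limits of $z^{-A_0}P(Z\le z)$ are finite and differ by at most $Cs^\chi$, for arbitrarily small $s$. Taking $s$ large shows that the lower limit is positive. Hence
$$P(Z\le z)\sim c_*z^{A_0},\qquad0<c_*<\infty.\tag{11}$$

**Step 3: the derivative of the density.** We claim that
$$|f'(z)|\le Cz^{A_0-2}\qquad\text{for small }z.\tag{12}$$
Put $n=\lceil1/z\rceil$ and condition on $R_n=R$. For $k\ge n$, the process $\hat X_k=X_k/z$ satisfies
$$\hat X_{k+1}=\hat X_k+\frac1{k+1}\Big(\frac{Y_{k+1}}z-\hat X_k\Big).$$
Centre the linear coordinates $(u,v)$ at $\hat x=\mathbf 1$, and set
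$$n_0=n,\qquad r_k=\frac1{k+1},\qquad s_k=\frac1{zk(k+1)},\qquad t_k=\frac1{zk}.$$
On bounded complex sets of $\hat x$, the function $p$ is $O(1)$ for $y=\mathbf 0$ and $O(z)$ for $y\ne\mathbf 0$. The drift is exactly $r_k(W-I)\hat x$, and $\Sigma_k(0)=r_k^2z^{-1}(1-z)\sum\pi_i^2$. So (L0)–(L3) hold with constants independent of $z$ and $R$. For the same reasons, $\{\hat x\ge0:\pi\hat x\le8\}$ is regular, with uniform constants.

Let $\tau_l$ refer to this last set. Applying (7) at time $\tau_l$ gives
$$P_n(\tau_l<\infty,\ Z\le2z)\le e^{-lz}=e^{-1/t_l}.$$
Together with Lemma 1(ii), this yields
$$P_n(Z\le2z,\ |\hat X_k-\hat X_\infty|>\rho/16)\le Ce^{-c/t_k}.$$
For $t_k>t_n/L$ this bound is trivial, so it holds for all $k\ge n$. It gives (3) with $\delta=\rho/16$ and uniform constants.

By Proposition 4, the conditional density $g_R$ of $Z/z$ is holomorphic and bounded by $C$ on a disc $|w-1|<\delta'<1$. Here $C$ and $\delta'$ do not depend on $z$ or $R$. By (7), the integral of $g_R$ over $(1-\delta',1+\delta')$ is at most $Ce^{-\pi R/4}$. For $0<s\le\delta'/2$, integrating Taylor's formula against $w-1$ gives
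$$|g_R'(1)|\le Cs^{-2}\int_{1-s}^{1+s}g_R(w)\,dw+Cs.$$
Taking $s=\frac{\delta'}2e^{-\pi R/12}$, we get $|g_R'(1)|\le Ce^{-\pi R/12}$. Finally, $zf(zw)=E\,g_{R_n}(w)$ is a finite mixture. By (8),
$$z^2|f'(z)|\le C\,Ee^{-\pi R_n/12}\le Cz^{A_0},$$
which is (12).

**Step 4: conclusion.** By (12), for $0<s<1$,
$$f(z)=\frac{P(z<Z\le(1+s)z)}{sz}+O(sz^{A_0-1}).$$
Use (11), letting $z\to0$ and then $s\to0$. This gives $f(z)\sim c_*A_0z^{A_0-1}$. Together with (a), it proves (b).

### Part (c)

If $Z$ were Beta distributed, (b) would force its parameters to be $(A_0,A_1)$. For doubly stochastic $W$ we have $\pi_i=1/N$ and $z_0:=EZ=A_0/(Nm)$. The Beta law would then give
$$\frac{E[Z(1-Z)]}{z_0(1-z_0)}=\frac{Nm}{Nm+1}=\prod_{k>m}\Big(1-\frac1{k(Nk-N+1)}\Big),$$
where the product telescopes.

On the other hand, concavity of $x(1-x)$ gives $\operatorname{Var}_k(\pi Y_{k+1})\le Z_k(1-Z_k)/N$. By the identity in (6), the same ratio is at least $\prod_{k>m}(1-1/(Nk^2))$. For $N\ge2$ this is strictly larger, a contradiction. ∎

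## 5. Proof of Theorem B

Keep the time index $k\ge m$, so that $s_k=(k+1)^{-2}$ and $c/k\le t_k\le1/k$. Let $D_k=X_k-Z_k\mathbf 1$. Choose $b_k\sim k^\alpha$ with $b_k=(1-\frac\alpha{k+1})b_{k+1}$.

For $(\xi,\zeta)\in\mathbb R\times\mathbf 1^\perp$, the process $\xi Z_k+b_k\,\zeta\cdot D_k$ is a martingale with increments $\psi_k(X_k,Y_{k+1})$, where
$$\psi_k(x,y)=\frac1{k+1}\Big(\frac\xi N\mathbf 1+b_{k+1}\zeta\Big)\cdot(y-Wx).$$
It is bounded in $L^2$ because $\alpha<1/2$, and it converges to $\xi Z+\zeta\cdot\widetilde D$.

Fix $z_0\in(0,1)$ and centre the linear coordinates at $z_0\mathbf 1$, so that $U_\infty=Z-z_0$. At this point the coordinates of $y$ are independent with variance $z_0(1-z_0)$. Since $\zeta\perp\mathbf 1$, the function $\psi_k$ is a phase of size $\lambda_k=|\xi|+k^\alpha|\zeta|$, with $K$ independent of $(\xi,\zeta)$.

Let $\lambda=|\xi|+|\zeta|$ be large, and let $n$ be the first integer with $\lambda_n\le\varepsilon n$. Then $n\ge\lambda/\varepsilon$. Since $\lambda_k/k$ decreases, $\lambda\le\lambda_k\le\varepsilon/t_k$ for all $k\ge n$. By minimality, $\lambda_n\ge\varepsilon(n-1)$, so
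$$\sum_{k\ge n}\lambda_k^2s_k\ge\lambda_n^2t_n\ge cn\ge c\lambda.$$
The exceptional events in the proof of (4) have probability $O(e^{-cn})=O(e^{-c\lambda})$. Lemma 3 therefore gives
$$\big|E[e^{i(\xi U_\infty+\zeta\cdot\widetilde D)}g(U_\infty);\mathcal E]\big|\le Ce^{-c(|\xi|+|\zeta|)}\|g\|+\sup_{u\in\mathbb R,\ \delta\le|u|\le\rho/2}|g(u)|.$$

Repeat the inversion in Proposition 4 on $\mathbb R\times\mathbf 1^\perp$, omitting the Gaussian factors of $\Phi_\lambda$ in the coordinates of $\mathbf 1^\perp$. The Fourier transform of this kernel still tends boundedly to $1$. Its $\lambda$-derivative is again an integral over the boundary of the frequency cube. The amplitudes are now $e^{-\kappa\lambda(u-z)^2}$ times either $1$ or $1\pm i\kappa(u-z)$. They depend only on $u$, so the last estimate applies and gives the same integrable bound.

We obtain a joint density that is holomorphic for $|z|<\delta'$ and $|\operatorname{Im}z'|<\delta'$, where $z'$ is the variable in $\mathbf 1^\perp$. Since $z_0$ is arbitrary and $P(0<Z<1)=1$, the theorem follows. ∎

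## 6. Further applications and sharpness

### Graph-based urns

Place a nonempty bin at each vertex of a finite connected graph with edge set $E$. At each step every edge gives one ball to one of its endpoints, chosen proportionally to their contents. Lima [Li] proved that the proportions converge to a point of a segment $\mathcal J$. When $\mathcal J$ is not a single point, the graph is balanced bipartite, and the interior of $\mathcal J$ consists of equilibria with positive coordinates.

**Corollary 6.** *In that case, the law of the limit restricted to the interior of $\mathcal J$ is equivalent to length measure.*

*Proof.* The proportions form a stochastic approximation with $r_n\sim1/n$, rational probabilities, and
$$F_i(x)=-x_i+|E|^{-1}\sum_{j\sim i}\frac{x_i}{x_i+x_j}.$$
At an interior point $w$ of $\mathcal J$ we have $F'(w)=-\operatorname{diag}(w)S$. Here $S$ is the matrix of the quadratic form $|E|^{-1}\sum_{ij\in E}(x_i+x_j)^2/(w_i+w_j)^2$. Its kernel is spanned by the sign vector $\epsilon$ of the bipartition, which gives (A3).

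The left null vector $(\epsilon_i/w_i)_i$ has opposite signs at the two ends of every edge, which gives (A4). Allocating the balls of each edge $ij$ in asymptotic ratio $w_i:w_j$ shows that $w$ is attainable. Apply Theorem C(a). ∎

### Vertex-reinforced random walk

This walk on $\mathbb Z$ jumps to a neighbour $x$ with probability proportional to $L(x)$, which is one plus the number of visits to $x$. Tarrès [T] proved that it is almost surely eventually confined to five sites $k-2,\dots,k+2$. Moreover, for a random $\theta\in(0,1)$, the three middle sites have frequencies $\theta/2$, $1/2$ and $(1-\theta)/2$. The two outer sites receive of order $n^\theta$ and $n^{1-\theta}$ visits by time $n$.

**Corollary 7.** *The law of $\theta$ is absolutely continuous.*

*Proof.* By countable additivity, fix the central site and call it $0$. Index the excursions from $0$ by $n=L(0)$. The conditional probability that excursion $n$ stays in the five sites and visits $\pm2$ more than $M$ times is at most $\sum_\pm((L(\pm2)+M)/n)^{M+1}$. This is summable when $(M+1)\min(\theta,1-\theta)>1$.

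By the conditional Borel–Cantelli lemma and countable additivity, we may fix $M\ge1$ and an initial path ending at $0$, and restrict to the event that all later excursions stay in the five sites and visit $\pm2$ at most $M$ times. On this event the walk agrees, under the natural coupling, with a modified walk that is forced inwards whenever it would break these rules.

For the modified walk, put $X_n=(L(-2),L(-1),L(1),L(2),1)/n$. The increments of $nX_n$ take finitely many values, with probabilities rational in $X_n$. So (A1) and (A2) hold near $\mathcal M=\{(0,\theta,1-\theta,0,0):0<\theta<1\}$.

An excursion on the side $\pm$ visits $\pm2$ on average $x_{\pm2}$ times, up to second-order terms. Hence $F'$ is block triangular on $\mathcal M$, with eigenvalues $0,-1,-1,\theta-1,-\theta$. This gives (A3). The left null vector has entries proportional to $(1-\theta,-\theta)$ in the coordinates $(x_{-1},x_1)$. On $\mathcal M$ the increment is one of the two corresponding unit vectors, each with positive probability, which gives (A4). Apply Theorem C(a). ∎

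### Randomly reinforced urns

An urn starts with positive amounts of $D\ge2$ colours. When colour $i$ is drawn, it is reinforced by an independent nonnegative amount with law $\nu_i$. The laws $\nu_i$ have bounded support and a common positive mean, which we normalize to $1$. For $D=2$ this is the model of [AMS].

**Corollary 8.** *On the open simplex, the limiting proportions have a strictly positive real-analytic density.*

*Proof.* Let $C_n$ be the composition, $S_n$ its total and $X_n=C_n/n$. Then $F(x)=x/\sum_ix_i-x$, and on the simplex $F'(x)=-x\mathbf 1^T$. If $\ell x=0$, the integral in (A4) is $\sum_ix_i\ell_i^2\int s^2\nu_i(ds)>0$. So (A1)–(A4) hold. Drawing the colours cyclically shows that the centre of the simplex is attainable.

The martingale $S_n-n$ has bounded increments. By Azuma's inequality, $P(\sup_{k\ge n}|S_k/k-1|>\delta)\le C_\delta e^{-c_\delta n}$. While $S_k\ge k/2$, the proportions $C_k/S_k$ have increments $O(1/k)$ with conditional mean $O(1/k^2)$. A second use of Azuma's inequality gives $P(|X_n-X_\infty|>\delta)\le C_\delta e^{-c_\delta n}$. So the process settles everywhere, and Theorem C applies. ∎

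### The hypotheses of Theorem C

*Condition (A1) cannot be replaced by $\sum r_n=\infty$ and $\sum r_n^2<\infty$.* Take $X_{n+1}=X_n\pm r_n$ with fair signs and $X_0=0$. Let the $j$th block consist of $L_j=2^{4^j}$ steps of size $1/L_j$. By Chebyshev's inequality and Borel–Cantelli, $X_\infty$ lies within $L_j^{-3/2}$ of $L_j^{-1}\mathbb Z$ for all large $j$. Its law is therefore singular.

*Settling cannot be dropped from (b).* Keep the process outside $\mathcal O=(-1,1)$ until an independent time $T$ with $P(T>n)=n^{-1/4}$. Then start it at $0$, with steps $\pm1/k$ at times $k\ge T$. We get $P(|X_\infty|\le2n^{-1/2})\ge\frac12n^{-1/4}$, so the density is unbounded near $0$.
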